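\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\begin{document}\numberwithin{equation}{section}

\title{Instability and breaking of small aspect ratio waves\\ below the peaking threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kraenkel--Leon--Manna equation for deep water has smooth periodic and solitary waves that sharpen to a peaked wave, and its solitary waves were reported to be stable on numerical grounds. We prove that the smooth waves close enough to the peaked one are all unstable. Their eigenvalues accumulate on the whole line $\re\lambda=\cot(\theta/2)$, where $\theta$ is the limiting crest angle, and arbitrarily small smooth perturbations make them break in finite time. Small solitary waves are shown to be spectrally stable, so that stability is lost inside the range of existence. The instability and the breaking extend to an open set of equations of Camassa--Holm type.
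\end{abstract}

\section{Introduction}

Gravity waves on deep water are usually described through their envelope, and few simple equations are available for the profile itself. One was obtained from the Euler system by Kraenkel, Leon and Manna \cite{KLM}, through a weighted depth average and an expansion in the aspect ratio of the wave. It reads
\begin{equation}\label{klm}
\eta_t-\eta_{xxt}-\tfrac12\eta_{xxx}+\tfrac32\eta_x+\eta\eta_x
=\tfrac53\eta_x\eta_{xx}+\tfrac13\eta\eta_{xxx}.
\end{equation}
Its periodic waves of velocity $c$, with troughs at $\eta=0$, sharpen as they grow. At the height $\eta_s=3(c-\frac12)$ the crest becomes a corner, whose angle $\theta$ is given by
\begin{equation}\label{angle}
\cot^2(\theta/2)=\tfrac94\,(c-\tfrac12)(\tfrac65c+1).
\end{equation}
In \cite{KLM} this height is taken as the onset of breaking, and \eqref{angle} rests on a threshold read off from simulations. Other simulations there indicate stable solitary waves for $3/2<c<5/2$, ending in a peakon. Related deep water models have been built since \cite{KLebM,DCC}, but we know of no stability theorem for \eqref{klm}.

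With $u=\eta/3+1/2$, the model is the case $b=5$, $\kappa^2=1/2$ of the family \cite{GP}
\begin{equation}\label{family}
u_t-u_{xxt}+a\,uu_x=b\,u_xu_{xx}+uu_{xxx},\qquad a=(b+1)\kappa^2,\quad\kappa>0 .
\end{equation}
Previous work on such equations separates smooth waves from peaked ones. For $\kappa=1$ and $b>1$ the smooth solitary waves are orbitally stable, however close they are to the peakon \cite{CS,LP1,LL}. Stability has also been proved, in a range of velocities, for the Fornberg--Whitham equation, which has $b=3$ \cite{DLL}. These proofs use a Hamiltonian structure, and none is known for \eqref{klm}. Instability, and breaking of nearby solutions, have been established for waves that already have a peak \cite{NP,MP,LP2}.

We show that for \eqref{klm} breaking comes {\it before} peaking. Consider either the smooth periodic waves of a fixed velocity $c\in(1/2,5/2)$, as their height tends to $\eta_s$, or the smooth solitary waves, as $c\to5/2$. Perturbations have the period of the wave in the first case and are square integrable in the second.
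\begin{itemize}
\item[(A)] {\it Every point of the line $\re\lambda=\cot(\theta/2)$ is a limit of eigenvalues of the linearized equation. In particular the number of unstable eigenvalues tends to infinity. For solitary waves the line is $\re\lambda=3\sqrt2$.}
\item[(B)] {\it Every wave close enough to the limit has smooth perturbations, arbitrarily small in any given Sobolev norm, for which $\inf_x\eta_x\to-\infty$ in finite time. The wave is also orbitally unstable in the uniform norm.}
\item[(C)] {\it At the other end of the range, for $c-3/2>0$ small, the solitary wave has purely imaginary spectrum.}
\end{itemize}
We prove (A) for all the equations \eqref{family} with
\begin{equation}\label{hyp}
b>2,\qquad b\neq3,\qquad\kappa\neq1 .
\end{equation}
The line is then $\re\lambda=(b-2)s$, where $s$ is the value of $|u_x|$ at the limiting peak. Statement (B) holds in the same generality, under the further condition $|1-\kappa^2|<(b-2)\kappa$ for solitary waves. Equation \eqref{klm} satisfies all these conditions.

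The mechanism is a feedback loop. A disturbance is amplified while it is carried up the front face of the wave. On crossing the crest it acts back on that face through the nonlocal pressure term. This differs from the crest instabilities of steep Euler waves \cite{LHT,Stokes}, which are governed by the crest region alone.

Several tools are borrowed. The accumulation of eigenvalues on a curve is akin to the absolute spectrum of Sandstede and Scheel \cite{SS}. The nonlinear step adapts the scheme of Grenier \cite{Gr}, which has to be made uniform in the sharpness of the crest, and ends with a slope inequality of the type used by Constantin and Escher \cite{CE}. Statement (C) follows the long wave method of \cite{PW2,MW}.

Section \ref{waves} describes the progressive waves and proves \eqref{angle}. Statement (A) is derived in section \ref{spectrum}, statement (B) in section \ref{breaking}, and statement (C) in section \ref{small}.

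\section{Progressive waves}\label{waves}

\subsection{General settings.}

We assume \eqref{hyp} and set $\beta=b-2$, $n=(b-1)/2$ and $G(x)=\frac12e^{-|x|}$. Equation \eqref{family} is equivalent to
\begin{equation}\label{nonlocal}
u_t+uu_x+G'*F=0,\qquad F=\tfrac{a-1}2u^2+\tfrac{3-b}2u_x^2 .
\end{equation}
For a progressive wave $u=c-y(x-ct)$, and with $h=(a-1)c/b$, two integrations give
\begin{align}
yy''&=n(B-y'^2)+\tfrac a2y^2-bhy,\label{second}\\
y'^2&=\kappa^2y^2-2hy+B-Ky^{1-b},\label{first}
\end{align}
where $B$ and $K$ are constants. The profiles are read from \eqref{first}, as was done for the Camassa--Holm equation in \cite{Le}.

A {\it peaked wave} $Y$ has $K=0$, $B=s^2$ with $s>0$, and $h\geq\kappa s$. It satisfies $Y(0)=0$, $Y'(0\pm)=\pm s$, and $Y''=\kappa^2Y-h<0$ away from the crests. Let $d=\sup Y$. If $h>\kappa s$ the wave is periodic, with period $\ell$. If $h=\kappa s$ it is the peakon $Y=d(1-e^{-\kappa|x|})$, and $s=\kappa d$.

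\subsection{Peaking threshold and crest angle.}

For \eqref{klm} we have $y=d-\eta/3$ with $d=c-\frac12>0$, and \eqref{first} becomes
\[
y^4y'^2=\Phi(y)-K,\qquad \Phi(0)=0,\quad\Phi'(y)=y^3(3y^2-4cy+4B).
\]
The trough data $\eta=\eta'=0$, $\eta''=\alpha$, inserted in \eqref{second} and \eqref{first}, give
\begin{equation}\label{BK}
B=d\Big(c-\frac{3d}4-\frac\alpha6\Big),\qquad
K=\frac{d^5}6(\alpha_s-\alpha),\qquad \alpha_s=\frac3{10}\Big(\frac52-c\Big).
\end{equation}
Let $\alpha>0$. Then $\Phi(d)=K$, $\Phi'(d)<0$, and $\Phi'$ changes sign at most once on $(0,d)$. So there is a turning point $\eps\in(0,d)$, and a smooth periodic wave, exactly when $K>0$, that is when $\alpha<\alpha_s$. This proves the threshold observed in \cite{KLM}. At $\alpha=\alpha_s$ the wave is peaked with $s^2=d(\frac{3c}{10}+\frac14)$. Since $\cot(\theta/2)=3s$, this is \eqref{angle}.

Solitary waves correspond to $\alpha=0$, for which $\Phi'=3y^3(y-d)(y+d-\frac43c)$. We have $\Phi>K$ just below $d$ exactly when $c>3/2$, and there is then a turning point $\eps$ exactly when $K>0$. Hence smooth solitary waves of elevation exist precisely for $3/2<c<5/2$. In both families the height is $\eta_s-3\eps$, and $\eps\to0$ as $K\to0$.

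\subsection{Almost peaked waves.}

For the general equation we call {\it almost peaked} a family of smooth even profiles $y$ with $\min y=y(0)=\eps\to0$, whose constants $(h,B)$ tend to those of a peaked wave $Y$. The profiles are periodic or solitary according to the type of $Y$. Statements (A) and (B) will be proved for any such family. We fix a small $x_0>0$, and $C$ denotes constants independent of $\eps$.

By \eqref{first}, $K\sim s^2\eps^{b-1}$. Away from the crests $y\to Y$ with all derivatives. The periods converge, and the solitary tails decay at a uniform exponential rate. Near the crest, $y(\eps X)/\eps$ tends to the even solution of
\begin{equation}\label{hat}
\hat y\hat y''=n(s^2-\hat y'^2),\qquad \hat y'^2=s^2(1-\hat y^{1-b}),\qquad \hat y(0)=1 .
\end{equation}
Equation \eqref{first} also gives
\begin{equation}\label{ybounds}
y'^2\le B,\qquad |y''|\le C(1+\eps^{b-1}y^{-b}),\qquad
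\frac1C\le\frac y{\eps+|x|}\le C\quad(|x|\le x_0).
\end{equation}
Thus $y''$ is locally bounded in $L^1$. On $[0,x_0]$ we have $|y'-\sqrt B|\le C(y+(\eps/y)^{b-1})$. Dividing by $y$ and integrating, we get
\begin{equation}\label{log}
\log\frac{y(x)}\eps=\sqrt B\,\tau(x)+O(1),\qquad \tau(x)=\int_0^x\frac{dx'}{y(x')} .
\end{equation}
The time $T=\tau(x_0)$ needed to reach the crest from $x_0$ therefore satisfies $T\sim|\log\eps|/s$.

\section{Spectrum of almost peaked waves}\label{spectrum}

\subsection{Generalities.}

In the frame of the wave, a perturbation $e^{\lambda t}v(x)$ of $u=c-y$ obeys
\begin{equation}\label{eig}
\lambda(v-v'')+(Lv)'=0,\qquad L=y\partial_x^2+(b-1)y'\partial_x+g+y'',
\end{equation}
where $g=bh-ay$. Let $\re\lambda>0$. With $w=v'-Lv/\lambda$ and $q=g+(3-b)y''$, this is the system
\begin{equation}\label{sys}
w'=v,\qquad yv'=(\lambda-\beta y')v+z,\qquad z'=-qv-\lambda w,
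\end{equation}
whose second equation defines $z$. We shall use the function
\[
E(x)=\exp\int_{x_0}^x\frac{\lambda-\beta y'}y\,dx' .
\]

The {\it outer system} is \eqref{sys} with $Y$ in place of $y$. It has a regular singular point at the crest, with exponents $0,0,\lambda/s-\beta$ on the right and $0,0,-\lambda/s-\beta$ on the left. Let $\Pi$ be the connected open set where $\re\lambda>0$ and $\pm\lambda/s-\beta\notin\mathbb Z$. For $\lambda\in\Pi$ the Frobenius method gives the following description, holomorphic in $\lambda$.

On the right, a solution is the sum of a part analytic at $0$, with values $(w_+,v_+,z_+)$ there, and of $S$ times a singular solution of the form $E(x)[(0,1,0)+O(x)]$. On the left, a solution is bounded only if it is analytic at $0$. We then call it {\it regular} and write $(w_-,v_-,z_-)$ for its values. Regular solutions are parametrized by $(w_-,v_-)$, and on both sides
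\begin{equation}\label{zpm}
z_\pm=-(\lambda\mp\beta s)\,v_\pm .
\end{equation}

\subsection{Passage through the crest.}\label{crest}

Put $\rho=\beta s$ and fix a real $\omega\ne0$. Choose $\omega_\eps\in(2\pi/T)\mathbb Z$ tending to $\omega$, and set
\begin{equation}\label{scale}
\lambda=\rho_\eps+i\omega_\eps+\frac\mu T,\qquad \rho_\eps=\frac\beta T\log\frac{y(x_0)}\eps ,
\end{equation}
where $\mu$ has a finite limit. Then $\lambda\to\lambda_0=\rho+i\omega$ and $E(0)=e^{-\mu}$. We take solutions of \eqref{sys} whose values at $x_0$ converge, and we follow them leftwards to $-x_0$.

By \eqref{log}, $\re\lambda=\beta\sqrt B+O(1/T)$, so that $1/C\le|E|\le C$ on $[0,x_0]$. On $[-x_0,0]$ the function $|E|$ is increasing. Hence $|E(x)/E(x')|\le C$ for $-x_0\le x\le x'\le x_0$. Since $|\lambda-\beta y'|\ge|\omega|/2$, we may define
\[
r=v+\frac z{\lambda-\beta y'}=\frac{yv'}{\lambda-\beta y'},
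\]
and \eqref{sys} yields
\[
|w'|+|z'|+|E\,(r/E)'|\le C(1+|y''|)(|w|+|z|+|r|).
\]
By Gronwall's lemma the solution is bounded on $[-x_0,x_0]$, uniformly in $\eps$. With \eqref{ybounds} it follows that, for large $R$,
\begin{equation}\label{overlap}
\begin{array}{l}
w,\ z,\ r/E\ \text{ vary by }O(1/R)\text{ on }[R\eps,1/R],\\
w,\ z\ \text{ vary by }O(1/R)\text{ on }[-1/R,-R\eps].
\end{array}
\end{equation}
Along a subsequence the solution converges to an outer solution on each side, and the left one is regular because it is bounded. It also converges locally uniformly in $X=x/\eps$.

To compute this inner limit we use the variable $p=\hat y'/s\in(-1,1)$ and set $\Lambda=\lambda_0/s$. By \eqref{hat}, $w$ is constant and
\[
ns(1-p^2)v_p=s(\Lambda-\beta p)v+z,\qquad z_p=(b-3)sv .
\]
Eliminating $z$ gives
\begin{equation}\label{inner}
n(1-p^2)v_{pp}=W,\qquad W=(\Lambda+p)v_p-v .
\end{equation}
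As $W_p=(\Lambda+p)v_{pp}$, this is a first order equation for $W$, with solution
\[
W=W_0(1+p)^{e_-}(1-p)^{e_+},\qquad e_-=\frac{\Lambda-1}{b-1},\quad e_+=-\frac{\Lambda+1}{b-1}.
\]
The exponents are not real, $\re e_+=-1$, and $\re e_->-1$ because $b>2$. Near $p=\pm1$ the function $v$ is the sum of a solution $\xi_\pm(\Lambda+p)$ and of $(1\mp p)^{e_\pm+1}$ times an analytic function. So $\xi_+-\xi_-$ is the finite part of $\int_{-1}^1v_{pp}\,dp$, which is a Beta function:
\begin{equation}\label{beta}
\xi_+-\xi_-=\frac{W_0}n\;2^{e_++e_--1}\,\frac{\Gamma(e_+)\Gamma(e_-)}{\Gamma(e_++e_-)} .
\end{equation}

As $p\to\pm1$ the singular part of $v$ contributes $o(1)$ to $z$, so that $z\to-(\lambda_0\mp\beta s)(\Lambda\pm1)\xi_\pm$. The inner limit of $E$ is $e^{-\mu}(1+p)^{e_-+1}(1-p)^{e_++1}$, and that of $r$ is $n(1-p^2)v_p/(\Lambda-\beta p)$, where $v_p=(W+v)/(\Lambda+p)$. Letting $\eps\to0$ and then $R\to\infty$ in \eqref{overlap}, and using \eqref{zpm}, we find
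\[
v_\pm=(\Lambda\pm1)\xi_\pm,\qquad S=\lim_{p\to1}\frac rE=\frac{n\,e^{\mu}W_0}{(\Lambda-\beta)(\Lambda+1)} .
\]
With \eqref{beta}, the two outer solutions are therefore linked by
\begin{equation}\label{jump}
w_-=w_+,\qquad v_-=\frac{\lambda_0-s}{\lambda_0+s}\,v_+-e^{-\mu}JS,
\end{equation}
where
\begin{equation}\label{J}
J=(\Lambda-\beta)(\Lambda^2-1)\;2^{-\frac{b+1}{b-1}}\;\frac{\Gamma(e_+)\Gamma(e_-)}{\Gamma\big(-\frac2{b-1}\big)} .
\end{equation}
These conditions determine the limit, so no subsequence is needed. Since $b>2$ and $b\ne3$, the number $2/(b-1)$ is not an integer and $J\neq0$.

\subsection{Limit of the Evans function.}

For a periodic wave, let $\Delta(\lambda)$ be the determinant of the identity minus the transfer matrix of \eqref{sys} over one period, taken leftwards from $x_0$. Its zeros are the eigenvalues. By \eqref{jump} the limiting transfer matrix factors through the pair $(w_-,v_-)$. Hence, locally uniformly in $\mu$,
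\begin{equation}\label{limit}
\Delta(\lambda)\longrightarrow\Delta_0(\lambda_0)+e^{-\mu}J\,\Delta_1(\lambda_0).
\end{equation}
Here $\Delta_0$ and $\Delta_1$ are determinants of pairs of linear forms, on the plane of outer solutions on $(0,\ell)$ that are regular at $\ell$. The forms are $w_--w_+$ and $v_--\frac{\lambda-s}{\lambda+s}v_+$ for $\Delta_0$, and $w_--w_+$ and $S$ for $\Delta_1$.

For a solitary wave tending to $d$ like $e^{-\delta|x|}$, the solutions at infinity are $e^{-\nu x}$ with
\begin{equation}\label{P}
P(\nu)=d\nu(\nu^2-\delta^2)+\lambda(\nu^2-1)=0 ,
\end{equation}
and $\delta=\kappa$ for the peakon. No root is imaginary when $\re\lambda>0$, and for large $\lambda$ the roots are close to $1$, $-1$ and $-\lambda/d$. So exactly one root $\nu_0$ has positive real part. The solutions decaying at $+\infty$ then form a line, and those decaying at $-\infty$ are the kernel of a linear form. A generator of the line and the form can be chosen holomorphic in $\lambda$ \cite{PW1}, and they converge on $|x|\ge x_0$ as $\eps\to0$. Let $\Delta$ be the value of the form on the generator. If the limiting form equals $k_1w_-+k_2v_-$ on regular solutions, then \eqref{limit} holds with
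\[
\Delta_0=k_1w_++k_2\,\frac{\lambda-s}{\lambda+s}\,v_+,\qquad\Delta_1=-k_2S .
\]

In both cases $\Delta_0$ and $\Delta_1$ are holomorphic on $\Pi$. We now show that neither vanishes identically.

\subsection{The first determinant.}

For large real $\lambda\in\Pi$, a real outer solution satisfies
\begin{equation}\label{energy}
\big(wz-\tfrac12Yv^2\big)'=-\lambda(w^2+v^2)-qvw+(\beta-\tfrac12)Y'v^2\le-\tfrac\lambda2(w^2+v^2).
\end{equation}
If $k_2=0$, the regular solution with $(w_-,v_-)=(0,1)$ decays at $-\infty$. Integration of \eqref{energy} over $x<0$ then forces it to vanish. Thus $k_2\ne0$.

If $\Delta_0=0$, there is a nonzero real solution on $(0,\ell)$, or a decaying one on $\mathbb R\setminus\{0\}$, with $w_+=w_-$ and $v_\pm=(\lambda\pm s)\xi$ for some $\xi$. Its singular part vanishes at $0+$, since $\lambda>\beta s$. With $I^2=\int(w^2+v^2)$, \eqref{energy} gives
\[
\tfrac\lambda2I^2\le w_+(z_+-z_-).
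\]
By \eqref{zpm}, $z_+-z_-=2(\beta-1)s\lambda\xi=O(|z_+|/\lambda)$. The second equation of \eqref{sys}, integrated against a fixed test function, shows that an average of $z$ on $(0,x_0)$ is $O(\lambda I)$. The third gives the same bound for the oscillation of $z$. Hence $z_+=O(\lambda I)$. As $w_+=O(I)$, we obtain $\lambda I^2\le CI^2$, which is false for large $\lambda$. So $\Delta_0\not\equiv0$.

\subsection{The second determinant.}

On the peaked wave $g=-bY''-\kappa^2Y$, and \eqref{eig} becomes
\begin{equation}\label{m}
Ym'+bY'm=\lambda\,[\,m-(1-\kappa^2)v\,],\qquad m=v''-\kappa^2v .
\end{equation}
For the peakon, the decaying solution is $v=\sum_{j\ge0}f_je^{-\nu_jx}$ with $\nu_j=\nu_0+j\kappa$, $f_0\neq0$ and
\[
P(\nu_{j+1})f_{j+1}=d(\nu_j+b\kappa)(\nu_j^2-\kappa^2)f_j .
\]
We have $\nu_0\neq\kappa$ because $P(\kappa)=\lambda(\kappa^2-1)\ne0$. So no $f_j$ vanishes, and $f_{j+1}/f_j\to1$. The series in $e^{-\kappa x}$ has radius of convergence one, hence a singularity on the unit circle. The only singular point of \eqref{m} on that circle is $e^{-\kappa x}=1$. Therefore $S\ne0$, and $\Delta_1=-k_2S\not\equiv0$.

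For a periodic wave, suppose that $\Delta_1\equiv0$. For every real $\lambda\in\Pi$ there is then a real solution $v$, analytic on $[0,\ell]$, with $\int_0^\ell v=0$ and $\max|v|=1$. We let $\lambda\to0$ in
\begin{equation}\label{mint}
(Y^bm)'=\lambda Y^{b-1}[\,m-(1-\kappa^2)v\,].
\end{equation}
Integration from the nearer end of the interval gives $\max|m|\le C\lambda(\max|m|+1)$, so $m=O(\lambda)$. A subsequence of $v$ thus converges uniformly to a nonzero solution of $v''=\kappa^2v$ with zero mean. After a change of normalization this limit is $Y'$, and \eqref{mint} gives $m/\lambda\to-(1-\kappa^2)/b$ uniformly.

Let $v_e$ and $m_e$ be the even parts about $\ell/2$. The conditions $v_e''-\kappa^2v_e=m_e$ and $\int v_e=0$ determine $v_e$ continuously from $m_e$. If $\bar Y$ is the mean of $Y$, it follows that
\[
v_e/\lambda\to\gamma\,(Y-\bar Y),\qquad\text{where}\quad\gamma\,(\kappa^2\bar Y-h)=-(1-\kappa^2)/b\neq0 .
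\]
Let $\langle\cdot\rangle$ be the mean with weight $Y^{b-1}$. Integration of \eqref{mint} over $(0,\ell)$ gives $\langle m\rangle=(1-\kappa^2)\langle v_e\rangle$. Dividing by $\lambda\gamma$, passing to the limit and rearranging, we get
\[
\kappa^2\langle Y\rangle-h=\langle Y\rangle-\bar Y .
\]
The left side is $\langle Y''\rangle<0$. The right side is positive, because the weight increases with $Y$. This contradiction shows that $\Delta_1\not\equiv0$.

\subsection{Unstable eigenvalues.}

Outside a discrete subset of $\mathbb R\setminus\{0\}$, every $\omega\neq0$ has $\Delta_0\Delta_1\ne0$ at $\rho+i\omega$. The limit \eqref{limit} then has the simple zeros $\mu_0+2\pi ij$, where $e^{\mu_0}=-J\Delta_1/\Delta_0$. By Hurwitz's theorem, for each integer $j$ and small $\eps$ there is an eigenvalue
\begin{equation}\label{string}
\lambda_j=\rho_\eps+i\omega_\eps+\frac{\mu_0+2\pi ij+o(1)}T\longrightarrow\rho+i\omega .
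\end{equation}
The admissible $\omega$ are dense, and $\rho=3s=\cot(\theta/2)$ for \eqref{klm}. This proves (A), and shows that the eigenvalues \eqref{string} are spaced by about $2\pi s/|\log\eps|$.

For later use we fix one of them, called $\lambda$. Let $\varphi$ be the component $v$ of its eigenfunction, normalized by $|(w,v,z)(x_0)|=1$. It is uniformly bounded, by subsection \ref{crest} near the crest and by the convergence of the regular problem elsewhere. Every limit of the eigenfunction has $S\ne0$, since otherwise \eqref{jump} would give $\Delta_0(\lambda_0)=0$. As $yv'=(\lambda-\beta y')r$, \eqref{overlap} provides $c_0>0$ such that, for each large $R$ and then all small $\eps$,
\begin{equation}\label{lower}
|y\varphi'|(R\eps)\ge c_0 .
\end{equation}

\section{Wave breaking}\label{breaking}

\subsection{Norms adapted to the crest.}

In the frame of the wave, $u=c-y+v$ solves \eqref{nonlocal} if
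\begin{equation}\label{pert}
v_t=\mathcal Av+\mathcal N(v,v),\qquad\mathcal A=D+\beta y'+\mathcal K,\qquad D=y\partial_x,
\end{equation}
where
\begin{align*}
\mathcal Kv&=-G'*[(q+y)v]+(3-b)\,G*(y'v),\\
\mathcal N(v,\tilde v)&=-v\tilde v_x-G'*\big(\tfrac{a-1}2v\tilde v+\tfrac{3-b}2v_x\tilde v_x\big).
\end{align*}
The usual energy estimates give local solutions $v\in H^k$, $k\ge2$, which continue as long as $v$ and $v_x$ stay bounded (see \cite{CQZ}; a smooth background or periodicity does not affect the argument).

We use the norms $|v|_k=\sum_{j\le k}\|D^jv\|_\infty$. By \eqref{second}, the functions $y$, $y'$, $yy''$ and $\eps/y$ are bounded in all of them. By \eqref{ybounds}, $G*|y''|\le C$ and $G*y^{-2}\le C/\eps$. The identities $D(G*f)=y\,G'*f$ and $D(G'*f)=y\,G*f-yf$ give
\begin{equation}\label{smooth}
|G*f|_{k+1}+|G'*f|_{k+1}\le C\big(\|G*|f|\|_\infty+|yf|_k\big).
\end{equation}
Consequently
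\begin{equation}\label{KN}
|\mathcal Kv|_{k+1}\le C|v|_k,\qquad|\eps\mathcal N(v,\tilde v)|_k\le C|v|_{k+1}|\tilde v|_{k+1},
\end{equation}
and the equation $\mathcal A\varphi=\lambda\varphi$ shows by induction that each $|\varphi|_k$ is bounded.

\subsection{A uniform resolvent bound.}

Let $k_\infty=0$ for periodic waves and $k_\infty=d|1-\kappa^2|$ for solitary waves. By assumption $k_\infty<\rho$, so we can fix $\rho'$ and $\sigma_1$ with
\[
\rho+k_\infty<\sigma_1<2\rho'<2\rho .
\]
We first work with continuous functions, periodic or vanishing at infinity. On this space $D+\beta y'$ generates a group whose norm is at most $e^{\beta\sqrt B\,t}$ for $t\geq0$.

Let $\gamma>0$ be small. We have $|(\mathcal Kv)'|\le C(1+|y''|)|v|_0$. So a period, or a given bounded interval, can be cut into a number of pieces independent of $\eps$, on each of which $\mathcal Kv$ varies by at most $\gamma|v|_0$. For a solitary wave we also have $|\mathcal Kv|\le(k_\infty+\gamma)|v|_0$ outside a large fixed interval, since $q+y$ is close to $d(1-\kappa^2)$ in the tails. Piecewise linear interpolation of $\mathcal Kv$, followed by a cutoff in the solitary case, therefore gives
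\[
\mathcal K=\mathcal K_0+\mathcal I\mathcal S,\qquad\|\mathcal K_0\|\le k_\infty+\gamma .
\]
Here $\mathcal S$ maps into a space of fixed finite dimension, $\mathcal I$ maps back, and both are uniformly bounded.

For $\re\sigma>\sigma_1$ the operator $\mathcal R=(\sigma-D-\beta y'-\mathcal K_0)^{-1}$ has norm at most $C/\re\sigma$, and
\[
(\sigma-\mathcal A)^{-1}=\mathcal R+\mathcal R\mathcal I\,(1-\mathcal S\mathcal R\mathcal I)^{-1}\mathcal S\mathcal R
\]
wherever the matrix $1-\mathcal S\mathcal R\mathcal I$ is invertible. Its determinant is holomorphic, uniformly bounded, and close to $1$ for large $\re\sigma$. By Montel's theorem, every sequence $\eps\to0$ has a subsequence along which the determinant tends to a function with a discrete zero set $Z$. It suffices to prove (B) along such subsequences.

On any compact subset of $\{\re\sigma>\sigma_1\}\setminus Z$, and for small $\eps$, we now have
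\begin{equation}\label{res}
|(\sigma-\mathcal A)^{-1}f|_k\le C|f|_k .
\end{equation}
The case $k=0$ follows from the formula above, and the others by induction from \eqref{KN}. For fixed $\eps$ the resolvent also preserves every $H^k$. On the line this holds because $\sigma-\mathcal A:H^{k+1}\to H^k$ is injective and has index zero. Indeed, up to a positive factor, it is a compact perturbation of its invertible limit at infinity.

\subsection{Growth of the perturbation.}

For $t\le0$ we seek $v=\eps V$ with $V$ close to $V^a=V_1+\dots+V_N$, where
\[
V_1=\re\big(e^{i\psi+\lambda t}\varphi\big),\qquad
(\partial_t-\mathcal A)V_j=\sum_{i=1}^{j-1}\eps\mathcal N(V_i,V_{j-i}).
\]
The phase $\psi$ is free, and no constant will depend on it.

We construct $V_j$ as a superposition, of bounded total mass, of functions $e^{\sigma t}f$. Here every $|f|_k$ is bounded, and $\sigma$ lies in a compact subset of $\{\re\sigma>j\rho'\}$ independent of $\eps$. This is true of $V_1$. If it is true below the order $j\geq2$, then by \eqref{KN} the source term for $V_j$ has this form. Surround its exponents by a fixed rectangular contour in $\{\re\sigma>j\rho'\}$ that avoids $Z$. By Cauchy's formula, $\partial_t-\mathcal A$ maps
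\[
\frac1{2\pi i}\oint\frac{e^{\sigma't}}{\sigma'-\sigma}\,(\sigma'-\mathcal A)^{-1}f\,d\sigma'
\]
to $e^{\sigma t}f$, whether or not the contour encloses eigenvalues. Superposing these integrals and taking the real part defines $V_j$, which has the required form by \eqref{res}. In particular $|V_j(t)|_k\le Ce^{j\rho't}$. For fixed $\eps$, $V_j(t)$ also tends to zero in every $H^k$ as $t\to-\infty$.

Let $\eps V$ be the solution of \eqref{pert} that equals $\eps V^a$ at a time $t_*$. {\it For fixed $\eps$, this initial perturbation tends to zero in every $H^k$ as $t_*\to-\infty$.} The error $U=V-V^a$ satisfies
\[
U_t=\mathcal AU+\eps\mathcal N(V,U)+\eps\mathcal N(U,V^a)+O\big(e^{(N+1)\rho't}\big),
\]
with the last term measured in $|\cdot|_1$. Suppose that $|U|_1\le1$ and $|V^a|_2\le1$. The transport part of this equation is $(1-\eps V/y)DU$, whose coefficient is bounded in $|\cdot|_1$. By \eqref{smooth} the other terms containing $U$ are $O(|U|_1)$ in $|\cdot|_1$. Integration along characteristics gives
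\[
\frac d{dt}|U|_1\le C_*|U|_1+Ce^{(N+1)\rho't},
\]
where $C_*$ depends neither on $\eps$ nor on $N$.

Choose $N$ with $(N+1)\rho'>C_*$. Then $|U|_1\le Ce^{(N+1)\rho't}$, so the two bounds that we assumed persist up to a time $t_0$ independent of $\eps$ and $t_*$. We obtain
\begin{equation}\label{close}
|V|_1\le2,\qquad|V-V_1|_1\le Ce^{2\rho't}\qquad(t_*\le t\le t_0).
\end{equation}
Note that $2\rho'>\re\lambda$. The real plane spanned by the real and imaginary parts of $\varphi$ does not contain the translation mode $y'$, because $\mathcal Ay'=0$. So, for fixed $\eps$ and at a fixed, sufficiently negative time, the uniform distance from $u$ to the translates of the wave has a positive lower bound independent of $t_*$. This is the orbital instability.

We next show that the slope overshoots that of the peaked wave. Fix $t_1\le t_0$, independent of $\eps$, such that the error in \eqref{close} is at most $\frac14c_0e^{\rho t_1}$ at time $t_1$. By \eqref{lower} we can choose $\psi$ so that $DV(R\eps,t_1)\le-\frac12c_0e^{\rho t_1}$. At that point \eqref{hat} gives
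\[
u_x=-y'+\frac\eps y\,DV\le-s+\frac C{R^{\,b-1}}-\frac{c_1}R+o(1),
\]
with $C$ and $c_1>0$ independent of $R$. Since $b>2$, a large fixed $R$ provides $\gamma_0\in(0,1)$, independent of $\eps$ and $t_*\le t_1$, such that
\begin{equation}\label{over}
M(t_1)\ge s+2\gamma_0,\qquad\text{where}\quad M(t)=\sup_x\,(-u_x).
\end{equation}

\subsection{A breaking criterion.}

Along the characteristics of \eqref{nonlocal} the slope obeys
\begin{equation}\label{ric}
\frac d{dt}u_x=-nu_x^2+H,\qquad H=\tfrac{a-1}2u^2-G*F .
\end{equation}
Having no conserved energy, we use $e=u^2+u_x^2$ and $\mathcal E=1+\sup_xG*e$. Then $u^2+|H|+|G'*F|\le C\mathcal E$, and in the fixed frame
\[
e_t+(ue)_x=u^2u_x-\beta u_x^3-2u\,G'*F+2u_xH .
\]
We convolve this identity with $G$ and use $|G'|=G$. Together with \eqref{ric}, this gives for almost every $t$
\[
\dot{\mathcal E}\le\beta M\mathcal E+C\mathcal E^{3/2},\qquad\dot M\ge nM^2-C\mathcal E .
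\]
Since $2n-\beta=1$,
\[
\frac d{dt}\log\frac{M^2}{\mathcal E}\ge M-C\frac{\mathcal E}M-C\mathcal E^{1/2}.
\]
So there is $C_0$, depending only on $a$ and $b$, such that the inequality
\begin{equation}\label{crit}
M^2\ge C_0\,\mathcal E
\end{equation}
persists once it holds, and implies $\dot M\ge nM^2/2$. The lifespan is then finite. Moreover $M\to\infty$ at its end, because a bound on $M$ would bound $\mathcal E$, $u$ and $u_x$ and allow the solution to continue.

\subsection{From overshoot to breaking.}

It remains to go from \eqref{over} to \eqref{crit}. Let $\mathcal E_0-1$ bound $\mathcal E$ on the unperturbed waves, and fix $M_1>s+3$ with $M_1^2\ge C_0\mathcal E_0$. At time $t_1$ we have $|v|_1\le2\eps$ and $|u_x|\le s+3$.

As long as $|u_x|\le M_1$ and $|v|_1\le1$, we claim that
\begin{equation}\label{tame}
\frac d{dt}|v|_1\le C|v|_1 ,
\end{equation}
where $C$ now depends on $M_1$. The transport part of \eqref{pert} is $(1-v/y)Dv$. Applying $D$ to it produces the extra term $-v_x(Dv-y'v)$, which is $O(|v|_1)$. For the nonlocal term we use \eqref{smooth}, together with $yv_x^2\le C|v|_1$ and
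\[
G*v_x^2\le G*\min\big(C,|v|_1/y\big)^2\le C|v|_1,
\]
which follows from \eqref{ybounds}. This proves \eqref{tame}.

Let $t_2$ be the blow-up time of the equation $\dot f=n(f^2-(s+\gamma_0)^2)$ with $f(0)=s+2\gamma_0$. On $[t_1,t_1+t_2]$, and while $|u_x|\le M_1$, \eqref{tame} gives $|v|_1=O(\eps)$ and $G*v_x^2=O(\eps)$. So the solution continues, and $H$ and $\mathcal E$ are within $O(\sqrt\eps)$ of their values on the wave. On the wave, \eqref{ric} and \eqref{second} give
\[
H=nB+\tfrac a2y^2-bhy\le nB,
\]
because $y\le h/\kappa^2+o(1)$. For small $\eps$ we thus have $\mathcal E\le\mathcal E_0$ and $H\le n(s+\gamma_0)^2$.

By \eqref{ric} and \eqref{over}, $u_x$ stays below $s+3$, while $M(t)\ge f(t-t_1)$. Hence $M$ reaches $M_1$ before the time $t_1+t_2$, and then \eqref{crit} holds. The smallness required of $\eps$ does not depend on $t_*$, so (B) is proved.

\section{Solitary waves of small amplitude}\label{small}

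\subsection{Long wave scaling.}

We return to \eqref{klm} and let $c\to3/2$. Then $\delta^2=(c-\frac32)/d\to0$ and $d(1-\delta^2)=1$. For $\phi=d-y$, equation \eqref{second} reads
\begin{equation}\label{phi}
y\phi''=2\phi'^2+d\delta^2\phi-\tfrac32\phi^2 .
\end{equation}
Hence $\delta^{-2}\phi(X/\delta)\to\operatorname{sech}^2(X/2)$, with derivatives and with uniform exponential decay. Off the imaginary axis the spectrum consists of eigenvalues, and \eqref{eig} is invariant under $(x,\lambda)\to(-x,-\lambda)$. We must therefore exclude decaying solutions of
\begin{equation}\label{w}
Lw'+\lambda(w-w'')=0,\qquad\re\lambda>0 .
\end{equation}

\subsection{Eigenvalues away from the origin.}

Write $P=(\nu^2-1)(\lambda+\Omega)$ with $\Omega=d\nu-\nu/(1-\nu^2)$. On the line $\nu=\delta/2+ik$ we have $|\Omega|\le C|\nu|$ and
\[
\re\Omega=\frac\delta2\Big(d-\frac{1-|\nu|^2}{|1-\nu^2|^2}\Big),\qquad
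|1-\nu^2|\ge1-\frac{\delta^2}4+k^2\ge1-|\nu|^2 .
\]
It follows that $|P|\ge\frac\delta2|\nu|^2$ there. The root $\nu_0$ cannot cross this line, so $\re\nu_0>\delta/2$.

Take $\zeta=d\,\tau(x)$ as variable and multiply \eqref{w} by $(y/d)^2$. This gives
\[
P(-\partial_\zeta)w=O(\delta^3)w_{\zeta\zeta}+O(\delta^2)w_\zeta+\lambda\,[\,O(\delta^3)w_\zeta+O(\delta^2)w\,].
\]
An eigenfunction and its derivatives lie in $L^2(e^{\delta\zeta}d\zeta)$. We apply Plancherel's theorem in this space and use $|\lambda|\le|\lambda+\Omega|+C|\nu|$. The norm of the right side is then at most that of the left side times
\[
C\delta+C\sup_k\,\delta^2|\nu|/|P| .
\]
For $|\nu|\ge R\delta$ the quotient is at most $2/R$. For $|\nu|\le R\delta$ we have $|\Omega|\le CR^3\delta^3$, and the quotient is at most $C/R^3$ if $|\lambda|\ge R^4\delta^3$. So, for a large fixed $R$ and small $\delta$, no eigenvalue has $|\lambda|\ge R^4\delta^3$.

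\subsection{Eigenvalues near the origin.}

With $X=\delta x$ and $\lambda=\delta^3\sigma$, equation \eqref{w} tends to the linearized Korteweg--de Vries equation
\[
w_{XXX}+\big(3\operatorname{sech}^2(X/2)-1\big)w_X+\sigma w=0 .
\]
The coefficients converge with uniform exponential decay, and the root of largest real part stays separated from the others. So the Evans functions \cite{PW1} converge uniformly on a neighbourhood of the half disc $\re\sigma\ge0$, $|\sigma|\le R^4$. Pego and Weinstein \cite{PW2} showed that the limit is $[(\nu-1)/(\nu+1)]^2$, where $\nu$ is the root of $\nu^3-\nu=\sigma$ with largest real part. Its only zero is a double one at $\sigma=0$. For small $\delta$ the Evans function of \eqref{w} thus has exactly two zeros in that neighbourhood.

Both are at the origin. At $\lambda=0$ the solution that decays at $+\infty$ is $w=\phi$, and it decays at $-\infty$ too. Differentiating \eqref{phi} in $c$ gives $L\partial_c\phi=\phi-\phi''$. Hence $\partial_\lambda w'$ at $\lambda=0$ is a combination of $\partial_c\phi$ and $\phi'$, so $\partial_\lambda w$ is bounded and the zero is double. No zero is left for $\re\lambda>0$, which proves (C).

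\section*{Conclusion and comments}

In the model \eqref{klm} the peaking height $\eta_s$ bounds the smooth steady waves, but breaking from arbitrarily small disturbances begins strictly below it. The crest angle acquires a dynamical meaning, since $\cot(\theta/2)$ is the limiting growth rate of the modes \eqref{string}. The solitary waves are spectrally stable near $c=3/2$ and unstable near $c=5/2$.

The excluded cases in \eqref{hyp} explain why the effect has not appeared in the known stability theory. For $b=3$ the coefficient \eqref{J} vanishes, and the crest sends nothing back at leading order. For $\kappa=1$ the functions $e^{\pm x}$ solve \eqref{m}, and the amplified component is not excited.

The instability is easy to miss numerically. By \eqref{BK}, a solitary wave whose crest has width of order $\eps$ has $\frac52-c\sim\frac54\eps^4$. The simulations displayed in \cite{KLM} use velocities between $1.6$ and $2$, far from this regime.

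Our thresholds are not explicit. The stability of the waves of intermediate height, and the nonlinear stability of the small ones, remain open. Finally, the results concern the model and not the Euler system, because the expansion that leads to \eqref{klm} is not valid near a sharp crest.

\end{document}
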